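\documentclass[a4paper]{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\g{\mathfrak{g}}
\def\ufrak{\mathfrak{u}}
\def\slfrak{\mathfrak{sl}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Waring's problem for classical Lie algebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
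We prove a Lie algebra analogue of the Larsen--Shalev--Tiep theorem. Given two nonzero Lie polynomials of degree at most $d$, every element of a classical simple Lie algebra of rank at least $120d^2$ over any finite field of odd characteristic is a value of the first plus a value of the second. If neither polynomial is an identity of $\slfrak_2$, the same holds in all sufficiently large algebras of classical type, and two summands are needed in general.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Problems of Waring type ask how many values of a fixed expression are needed to write every element of an algebraic structure. A single value is often not enough. In large \emph{simple} structures, however, \emph{two} values tend to suffice, no matter how complicated the expression is.

Over \emph{algebraically closed fields}, this is usually explained by geometry. Borel \cite{borel} proved that nontrivial word maps on simple algebraic groups are dominant, so every element is a product of two values. Bandman, Gordeev, Kunyavski\u{\i} and Plotkin \cite{BGKP} proved dominance for Lie polynomials on Chevalley algebras, provided the polynomial is not an identity of $\slfrak_2$. For general Lie polynomials in characteristic $0$, Glazer and Hendel \cite{GH} obtained flatness and rational singularities after adding a number of copies that is polynomial in the degree. In the associative setting, Bre\v{s}ar and Vol\v{c}i\v{c} \cite{BV}, following Bre\v{s}ar and \v{S}emrl \cite{BS}, showed that every large traceless complex matrix is a difference of two values of a given nonconstant polynomial. See \cite{BM} for a survey.

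Over \emph{finite fields}, geometry gives little information once the rank is large compared to the field. For groups, the problem was solved by Larsen, Shalev and Tiep \cite{LST}, after the work in \cite{shalev, LS}: for any nontrivial words $w_1, w_2$, every sufficiently large finite simple group $G$ equals $w_1(G)w_2(G)$. For algebras, the positive results we know concern special polynomials and sufficiently large fields. These include the bracket \cite{brown, hirschbuhl}, Engel polynomials \cite{BGKP} and powers of matrices \cite{KS}. In the other direction, Kishnani and Singh \cite{kishnani} described the subsets of a fixed finite Chevalley algebra that are images of Lie polynomials. To our knowledge, the Lie algebra counterpart of \cite{LST} has remained open, even for $\slfrak_n(\F_q)$ with $q$ fixed. We prove it here in odd characteristic.

By a simple Lie algebra of \emph{classical type} over $\F_q$, with $q$ odd, we mean the $\F_q$-Lie algebra of a simply connected absolutely simple algebraic group $\G$ over $\F_q$, taken modulo its centre. Twisted forms and exceptional root systems are included, except for $G_2$ in characteristic $3$, where this algebra is not simple. The \emph{rank} is that of the root system of $\G$. We write $w(\g)$ for the set of values of $w$ on $\g$.

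\begin{theorem*}
Let $q$ be odd, let $\g$ be a simple Lie algebra of classical type over $\F_q$, and let $w_1, w_2$ be nonzero Lie polynomials over $\F_q$ of degree at most $d$. Then
\[
  \g = w_1(\g) + w_2(\g)
\]
in each of the following cases.
\begin{enumerate}[(a)]
\item The rank of $\g$ is at least $120 d^2$.
\item Neither $w_1$ nor $w_2$ is an identity of $\slfrak_2(\overline{\F}_q)$, and $|\g| \geq N(d)$, where $N(d)$ depends only on $d$.
\end{enumerate}
\end{theorem*}

Part (a) places no condition on the size of the field, and it covers polynomials for which the dominance theorem of \cite{BGKP} is not available. In part (b), neither the number of summands nor the hypothesis on $\slfrak_2$ can be improved. The method also gives a finite field version of the theorem of Bre\v{s}ar and Vol\v{c}i\v{c}, and it shows that Engel polynomials are surjective whenever the natural module has dimension at least $20$.

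Our starting point is an idea of Cantor, Jezernik and Zozaya \cite{CJZ}. To generate $\slfrak_n(\F_q)$ with two elements, they need a diagonal matrix whose entries avoid certain additive coincidences. A small field has no room for one, so they take the entries to be Galois conjugates in a large extension and descend to $\F_q$ with a companion matrix. We find matrices of this kind \emph{among the values of a given polynomial}. We call them \emph{separated matrices} (\Cref{sec:separated}), and we show that two suitable conjugacy classes of them add up to every nonscalar matrix of the right trace. The case of \emph{bounded rank} (\Cref{sec:bounded}) follows from dominance and a Fourier estimate. In \emph{unbounded rank} (\Cref{sec:unbounded}), we produce separated values by evaluating the polynomial on weighted shifts over an extension field. This handles $\slfrak_n$, and the other families are reduced to it. \emph{Engel polynomials} (\Cref{sec:engel}) need only one summand. We finish with the \emph{exceptional cases} (\Cref{sec:exceptions}) that show the limits of the theorem.

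\section{Separated matrices}
\label{sec:separated}

Throughout, $q$ is odd and $\Fr$ is the map $\lambda \mapsto \lambda^q$, applied to matrices entrywise. The field $K$ is either $\F_q$ or $\F_{q^2}$, the latter being needed only for unitary algebras. A bar denotes the identity of $K$ in the first case and $\Fr$ in the second. The \emph{spectrum} of a matrix is its set of eigenvalues in $\overline{\F}_q$.

A matrix is \emph{cyclic} if it has a cyclic vector, a property that does not depend on the field. Cyclic matrices with the same characteristic polynomial are conjugate. A direct sum is cyclic if and only if its summands are cyclic and have disjoint spectra. We also use Sylvester's observation that $X \mapsto aX - Xb$ is bijective when $a$ and $b$ have disjoint spectra.

Call $a \in \Mat_n(K)$ \emph{separated} if it is cyclic and the spectra of $a$ and $-\bar a$ are disjoint. In particular, a separated matrix is invertible.

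\begin{example}
Let $K = \F_q$. A separated diagonal matrix has size at most $(q-1)/2$, so over $\F_3$ it has size $1$. On the other hand, the companion matrix of $t^3 - t + 1$ over $\F_3$ is traceless and separated, since its eigenvalues are $\alpha, \alpha + 1, \alpha + 2$ with $\alpha \notin \F_3$.
\end{example}

The condition on $-\bar a$ will only matter in \Cref{sec:forms}. For now we use cyclicity. A matrix $h$ is \emph{Hessenberg} if $h_{ij} = 0$ for $i > j + 1$. It is \emph{unreduced} if, in addition, all the entries $h_{i+1,i}$ are nonzero. An unreduced Hessenberg matrix is cyclic.

\begin{lemma}
\label{lem:coefficients}
Let $h \in \Mat_n(K)$ be an unreduced Hessenberg matrix, and let $f \in K[t]$ be monic of degree $n$.
\begin{enumerate}[(i)]
\item The last column of $h$ can be changed so that the characteristic polynomial becomes $f$.
\item Let $1 \leq l < n$. If the coefficient of $t^{n-1}$ in $f$ is $-\tr h$, the same can be achieved by changing only entries $h_{ij}$ with $i \leq l < j$.
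\end{enumerate}
\end{lemma}
\begin{proof}
Let $i \leq j$. Deleting row $i$ and column $j$ from $tI - h$ leaves a block triangular matrix. Its diagonal blocks are the principal submatrices on $[1, i-1]$ and $[j+1, n]$, and a triangular block with diagonal $-h_{i+1,i}, \dots, -h_{j,j-1}$. The cofactor at $(i,j)$ is therefore a polynomial of degree exactly $n - 1 - (j - i)$. By changing $h_{ij}$, we can thus prescribe the coefficient of $t^{n-1-(j-i)}$ without affecting higher ones. Do this for increasing values of $j - i$. The values $0, \dots, n-1$ are all available in (i), and $1, \dots, n-1$ in (ii).
\end{proof}

\begin{lemma}
\label{lem:hessenberg}
Let $z \in \Mat_n(K)$ be nonscalar and let $1 \leq k \leq n - 2$. Then $z$ is conjugate to a Hessenberg matrix whose entry at $(l+1, l)$ is nonzero for some $l \in \{k, k+1\}$.
\end{lemma}
\begin{proof}
Let $V = K^n$, and call a subspace $H$ \emph{tight} if $\dim(H + zH) \leq \dim H + 1$. Given a tight subspace $V_i$ of dimension $i$, choose $V_{i+1} \supseteq V_i + zV_i$ and $V_{i-1} \subseteq V_i \cap z^{-1}V_i$ of dimensions $i+1$ and $i-1$. Both are again tight. Hence every tight subspace lies in a complete flag with $zV_i \subseteq V_{i+1}$ for all $i$. It therefore suffices to find a tight subspace of dimension $k$ or $k+1$ that is not $z$-invariant.

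Lines are tight, so there is a tight subspace $V_k$ of dimension $k$. We may assume it is invariant. If $z$ is nonscalar on $V/V_k$, take $V_k + Kv$, where $v$ is not an eigenvector modulo $V_k$. Otherwise, $J = (z - c)V$ lies in $V_k$ for some $c \in K$. Since $z$ is nonscalar, there are a vector $v$ and a functional $\phi$ with $\phi(v) = 0 \neq \phi(zv)$. Then $J \cap \ker\phi$ is a hyperplane of $J$, of dimension at most $k-1$. Choose $H$ of dimension $k$ with
\[
  (J \cap \ker \phi) + Kv \subseteq H \subseteq \ker \phi.
\]
This subspace is tight because $H + zH \subseteq H + J$, and it is not invariant because $zv \notin H$.
\end{proof}

The next statement is an additive relative of the factorization theorems of Lev \cite{lev} and of B\"unger and Nielsen \cite{BN}. The important point for us is that no eigenvalue has to lie in $K$.

\begin{proposition}
\label{prop:two_classes}
Let $z \in \Mat_n(K)$ be nonscalar and let $1 \leq k \leq n-2$. There is an $l \in \{k, k+1\}$ with the following property. Suppose that $a = a_1 \oplus a_2$ is cyclic, with blocks of sizes $l$ and $n - l$, and that $b \in \Mat_n(K)$ is cyclic with $\tr a + \tr b = \tr z$. Then $z$ is the sum of a conjugate of $a$ and a conjugate of $b$.
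\end{proposition}
\begin{proof}
By \Cref{lem:hessenberg}, we may assume that $z$ is Hessenberg with $z_{l+1,l} \neq 0$. Consider a matrix
\[
  A = \begin{pmatrix} A_1 & U \\ \cdot & A_2 \end{pmatrix}
\]
with Hessenberg blocks $A_1, A_2$ of sizes $l, n-l$. As $|K| \geq 3$, we can choose $A_{i+1,i} \notin \{0, z_{i+1,i}\}$ for all $i \neq l$. By \Cref{lem:coefficients}(i), the last columns of $A_1$ and $A_2$ can then be chosen so that these blocks are conjugate to $a_1$ and $a_2$. Their spectra are disjoint, so $A$ is conjugate to $a$ for \emph{every} $U$. Now $z - A$ is an unreduced Hessenberg matrix with the same trace as $b$. By \Cref{lem:coefficients}(ii), some choice of $U$ makes it conjugate to $b$.
\end{proof}

\section{Bounded rank}
\label{sec:bounded}

When the root system is fixed and $q$ is large, we can count. The geometric input is the following.

\begin{theorem}[\cite{BGKP}]
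\label{thm:dominance}
Let $\F$ be an algebraically closed field of characteristic different from $2$. A Lie polynomial over $\F$ that is not an identity of $\slfrak_2(\F)$ induces a dominant map on every Chevalley algebra over $\F$.
\end{theorem}

\begin{lemma}
\label{lem:density}
Suppose that $w$ has degree at most $d$ and is not an identity of $\slfrak_2(\overline{\F}_q)$. There are $\delta > 0$ and $q_0$, depending only on $d$ and $\dim \g$, such that $|w(\g)| \geq \delta |\g|$ whenever $q \geq q_0$.
\end{lemma}
\begin{proof}
Over an infinite field, a polynomial is an identity if and only if all its multihomogeneous components are. Choose a component of $w$ that is not an identity, and set the variables not occurring in it to zero. We may thus assume that $w$ has at most $d$ variables.

In coordinates, $w$ is a map $\F_q^a \to \F_q^b$ with $b = \dim \g$ and $a \leq db$. Over $\overline{\F}_q$, the algebra $\g$ is a quotient of a Chevalley algebra, so the $b$ components of this map are algebraically independent by \Cref{thm:dominance}. Adjoin $a - b$ of the coordinates $x_i$ to get algebraically independent polynomials $\Phi = (\Phi_1, \dots, \Phi_a)$.

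Counting monomials shows that, for each $i$, the polynomials $x_i, \Phi_1, \dots, \Phi_a$ satisfy a nonzero relation of degree at most some $D = D(a,d)$. This relation must involve $x_i$. Let $c_i(\Phi)$ be its leading coefficient in $x_i$, a nonzero polynomial in $x$ of degree at most $Dd$. If $q \geq 2aDd$, then $\prod_i c_i(\Phi)$ is nonzero on at least half of $\F_q^a$ by the Schwartz--Zippel lemma. On these points, $\Phi$ is at most $D^a$-to-one. Hence $\Phi$ takes at least $q^a/(2D^a)$ values, and $w$ takes at least $q^b/(2D^a)$.
\end{proof}

Let $G = \G(\F_q)$, and let $\psi$ be a nontrivial additive character of $\F_q$. We use the standard fact that $\g \otimes \overline{\F}_q$ is an irreducible $\G$-module \cite{hogeweij}.

\begin{lemma}
\label{lem:fourier}
There is a constant $C$, depending only on the root system, such that for all nonzero $z \in \g$ and $\xi \in \g^*$,
\[
  \Big| \frac{1}{|G|} \sum_{g \in G} \psi\big(\xi(gz)\big) \Big| \leq \frac{1}{\sqrt q} + \frac{C}{q}.
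\]
\end{lemma}
\begin{proof}
The group $\G$ is quasi-split, so a highest root subgroup $u(t)$ is defined over $\F_q$. It acts on $\g$ as $1 + t \ad e + \frac12 t^2 (\ad e)^2$, where $e$ is a long root vector. If $g_1, g_2 \in G$ and $t \in \F_q$ are uniformly random, then so is $g = g_1 u(t) g_2$. For fixed $g_1, g_2$, the phase $\xi(gz)$ is a polynomial in $t$ of degree at most $2$, with linear coefficient
\[
  \Lambda(g_1, g_2) = \xi\big(g_1 [e, g_2 z]\big).
\]
If this is nonzero, the average over $t$ is either zero or a normalized Gauss sum of modulus $q^{-1/2}$.

By irreducibility, the translates of $z$ span $\g \otimes \overline{\F}_q$ and those of $\xi$ span its dual. As $\ad e \neq 0$, the function $\Lambda$ is not identically zero on the irreducible variety $\G \times \G$. Its zero set has degree bounded in terms of the root system. By the Lang--Weil estimates \cite{LW}, it contains a proportion at most $C/q$ of $G \times G$.
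\end{proof}

\begin{proposition}
\label{prop:bounded}
Suppose that $w_1, w_2$ have degree at most $d$ and are not identities of $\slfrak_2(\overline{\F}_q)$. If $q$ is large enough in terms of $d$ and the rank, then $\g = w_1(\g) + w_2(\g)$.
\end{proposition}
\begin{proof}
Put $X_i = w_i(\g)$. These sets contain $0$ and are $G$-invariant. Let $z \neq 0$, and let $r(z)$ count the representations $z = x_1 + x_2$ with $x_i \in X_i$. Write $\widehat X_i(\xi) = \sum_{x \in X_i} \psi(-\xi(x))$. Since $r$ is constant on the orbit of $z$, Fourier inversion gives
\[
  r(z) = \frac{1}{|\g|} \sum_{\xi \in \g^*} \widehat X_1(\xi) \widehat X_2(\xi) \cdot \frac{1}{|G|} \sum_{g \in G} \psi\big(\xi(gz)\big).
\]
Separate the term $\xi = 0$ and bound the rest by \Cref{lem:fourier}, Cauchy--Schwarz and Parseval. This yields
\[
  r(z) \geq \frac{|X_1||X_2|}{|\g|} - \Big( \frac{1}{\sqrt q} + \frac Cq \Big) \sqrt{|X_1||X_2|},
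\]
which is positive for large $q$ by \Cref{lem:density}.
\end{proof}

\section{Unbounded rank}
\label{sec:unbounded}

We now allow $q$ to be as small as $3$. The density in \Cref{lem:density} is then of no use, so we construct particular values instead.

\subsection{Polynomials with separated values}

The free Lie algebra embeds in the free associative algebra, preserving degrees, so it costs nothing to work with noncommutative polynomials. We first find a value over an extension field whose Galois conjugates stay apart.\footnote{Word values in groups were likewise found over extension fields by Larsen and Shalev \cite{LS}. Over $\mathbf{C}$, values with distinct eigenvalues are the main tool of \cite{BS, BV}.}

\begin{lemma}
\label{lem:block}
Let $w$ be a noncommutative polynomial over $\F_q$ of degree $d \geq 2$. Let $s = 2d \pm 1$ and $M \geq 6d$, and put $L = \F_{q^M}$. Let $\Sigma \subseteq \overline{\F}_q$ have at most $6(2d+1)M$ elements. Then there is a cyclic matrix $A \in w(\slfrak_s(L))$, with no eigenvalue in $\Sigma$, such that the $2M$ matrices
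\[
  \pm \Fr^i(A), \qquad 0 \leq i < M,
\]
have pairwise disjoint spectra.
\end{lemma}
\begin{proof}
Put $Q = q^M$. Index a basis of $L^s$ by $\mathbf{Z}/s\mathbf{Z}$, and substitute for the $j$-th variable the weighted shift
\[
  X_j e_i = \xi_{j,i}\, e_{i+1},
\]
which is traceless. Let $W$ be the resulting value of the homogeneous component of $w$ of degree $d$. Then $W e_i = P_i(\xi) e_{i+d}$, where the word $x_{j_1} \cdots x_{j_d}$ contributes the monomial $\xi_{j_1, i+d-1} \cdots \xi_{j_d, i}$ to $P_i$. As $d \leq s$, different words give different monomials, so each $P_i$ is a nonzero polynomial. Their product has degree $ds < Q$, so we can fix weights in $L$ with $c = \prod_i P_i(\xi) \neq 0$.

Since $s$ is coprime to $d$, the vector $e_0$ is cyclic for $W$, and the characteristic polynomial of $W$ is $t^s - c$. Since $s$ and $q$ are odd, $W$ and $-W$ have disjoint spectra.

Now scale all the variables by $\tau \in L$, and consider
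\[
  A(\tau) = w(\tau X_1, \tau X_2, \dots) = \tau^d W + \text{terms of lower degree in } \tau.
\]
We have $\Fr^i(A(\tau)) = A^{(i)}(\tau^{q^i})$, where $A^{(i)}$ is obtained by applying $\Fr^i$ to the coefficients. By symmetry, it is enough to compare the spectrum of $A$ with those of $-A$ and of $\pm\Fr^i(A)$ for $1 \leq i \leq M/2$. So $A(\tau)$ has all the required properties as soon as $\tau$ is not a root of any of the following polynomials.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
polynomial in $\tau$ & degree \\ \hline
$\det\big(e_0, A(\tau)e_0, \dots, A(\tau)^{s-1}e_0\big)$ & $ds(s-1)/2$ \\
$\det\big(A(\tau) \otimes I + I \otimes A(\tau)\big)$ & $ds^2$ \\
$\det\big(A(\tau) \otimes I \pm I \otimes A^{(i)}(\tau^{q^i})\big)$ for $1 \leq i \leq M/2$ & $ds^2q^i$ \\
$\det\big(\sigma I - A(\tau)\big)$ for $\sigma \in \Sigma$ & $ds$
\end{tabular}
\end{center}
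None of these vanishes identically. In the first two rows, the leading coefficient is the same determinant formed with $W$. In the last two, it is $\pm\Fr^i(\det W)^s$ and $\pm \det W$ respectively.

Using $s \leq 2d+1 \leq 5d/2$, $\sum_{i \leq M/2} q^i \leq \frac32 \sqrt Q$ and $M \leq \sqrt Q$, the total number of roots is at most
\[
  \tfrac{25}{4} d^3 \big( \tfrac32 + 3\sqrt Q + 6M \big) < 66 d^3 \sqrt Q.
\]
This is less than $Q$, because $\sqrt Q \geq 27^d \geq 66d^3$ for $d \geq 2$. Hence a suitable $\tau$ exists.
\end{proof}

\begin{proposition}
\label{prop:values}
Let $w$ be a noncommutative polynomial over $\F_q$ of degree $d \geq 2$, and let $n_1, n_2 \geq 28d^2$. Then there are $a_i \in w(\slfrak_{n_i}(K))$ such that $a_1 \oplus a_2$ is separated.
\end{proposition}
\begin{proof}
Every integer that is at least $2d(2d-2)$ is a nonnegative combination of the coprime numbers $2d - 1$ and $2d+1$. We can therefore write each $n_i$ as
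\[
  (2d-1)m + (2d+1)m' \quad \text{with } m, m' \geq 6d.
\]
This splits $n_1 + n_2$ into four blocks of the form $sm$. To each block attach the extension $L$ of $K$ of degree $m$, and put $M = [L : \F_q]$.

Apply \Cref{lem:block} to the four blocks in order of nondecreasing $M$. At each step, let $\Sigma$ be the union of the spectra of all $\pm\Fr^i(A')$, where $A'$ runs over the matrices already chosen. This set has at most $6(2d+1)M$ elements, and it is stable under $\Fr$ and under negation. Consequently, the signed Galois conjugates of all four matrices have pairwise disjoint spectra.

Now descend to $K$ by viewing $L^s$ as $K^{sm}$. This gives an embedding of algebras $\Mat_s(L) \to \Mat_{sm}(K)$ that preserves tracelessness, so it sends $A$ to a value of $w$ on $\slfrak_{sm}(K)$. Over $\overline{\F}_q$, this value is the direct sum of the conjugates of $A$ under $\mathrm{Gal}(L/K)$.

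Let $a_1$ and $a_2$ be the direct sums of the corresponding blocks, and put $a = a_1 \oplus a_2$. Over $\overline{\F}_q$, the matrix $a$ is a direct sum of cyclic matrices with disjoint spectra, so it is cyclic. Its eigenvalues come from conjugates with the sign $+$, and those of $-\bar a$ come from conjugates with the sign $-$. Thus $a$ is separated.
\end{proof}

\subsection{Traceless matrices}

We can now feed these values into \Cref{prop:two_classes}.

\begin{corollary}
\label{cor:sl}
Let $w_1, w_2$ be Lie polynomials over $\F_q$ with degrees between $2$ and $d$, and let $n > 56d^2$. Then every nonscalar $z \in \slfrak_n(K)$ can be written as $z = A + B$ with separated matrices $A \in w_1(\slfrak_n(K))$ and $B \in w_2(\slfrak_n(K))$.
\end{corollary}
\begin{proof}
Apply \Cref{prop:two_classes} with $k = 28d^2$. Both $l$ and $n - l$ are at least $28d^2$. \Cref{prop:values} provides separated values $a$ of $w_1$ and $b$ of $w_2$ with blocks of these sizes, and both are traceless. Being a value and being separated are preserved under conjugation by $\GL_n(K)$.
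\end{proof}

The same argument with $b = -a$ applies to associative polynomials, the case of degree $1$ being trivial.

\begin{corollary}
Let $f$ be a noncommutative polynomial over $\F_q$ of degree $d \geq 1$, and let $n > 56d^2$. Then every nonscalar traceless matrix in $\Mat_n(\F_q)$ is a difference of two values of $f$.
\end{corollary}

\subsection{Spaces with a form}
\label{sec:forms}

Let $V$ carry a nondegenerate form $\langle \cdot, \cdot \rangle$, linear in the first variable, with $\langle v, u \rangle = \epsilon \overline{\langle u, v \rangle}$. The form is symplectic ($\epsilon = -1$) or symmetric ($\epsilon = 1$) over $K = \F_q$, or hermitian ($\epsilon = 1$) over $K = \F_{q^2}$. Let $\g(V)$ be the $\F_q$-Lie algebra of traceless skew-adjoint operators on $V$.

A \emph{Witt decomposition} is a splitting $V = E \oplus V_0 \oplus F$, where $E$ and $F$ are maximal totally isotropic subspaces and $V_0 = (E + F)^\perp$. The space $V_0$ is anisotropic. Its dimension is $0$ in the symplectic case, at most $1$ in the hermitian case, and at most $2$ in the symmetric case. Write operators as $3 \times 3$ block matrices accordingly. The map
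\[
  a \mapsto \hat a = \diag(a, 0, -a^*)
\]
embeds $\slfrak(E)$ in $\g(V)$ as a Lie algebra over $\F_q$. Here the adjoint $a^*$ has the same spectrum as $\bar a$.

Let $\ufrak^+$ and $\ufrak^-$ consist of the strictly upper and strictly lower block triangular elements of $\g(V)$. We will split an element into an upper and a lower triangular part, in the manner of Sourour \cite{sourour} and of Ellers and Gordeev \cite{EG}.

\begin{lemma}
\label{lem:orbit}
If $a \in \slfrak(E)$ is separated, then every element of $\hat a + \ufrak^+$ or $\hat a + \ufrak^-$ is conjugate to $\hat a$ by an isometry.
\end{lemma}
\begin{proof}
For $u \in \ufrak^+$ we have $u^3 = 0$, and $\exp u = 1 + u + u^2/2$ is a block unitriangular isometry that determines $u$. Conjugation by $\exp u$ sends $\hat a$ into $\hat a + \ufrak^+$. The three diagonal blocks of $\hat a$ have disjoint spectra, so the identity is the only block unitriangular matrix commuting with $\hat a$. We thus obtain $|\ufrak^+|$ different conjugates, and they fill $\hat a + \ufrak^+$. The same argument applies to $\ufrak^-$.
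\end{proof}

\begin{lemma}
\label{lem:levi}
Suppose that $V$ has Witt index at least $3$, and let $z \in \g(V)$ be nonscalar. Then there is a Witt decomposition in which
\[
  z = \hat z_E + u^+ + u^-
\]
with $u^\pm \in \ufrak^\pm$ and a nonscalar $z_E \in \slfrak(E)$.
\end{lemma}
\begin{proof}
Consider the form $\beta(u,v) = \langle zu, v \rangle$. It is symmetric in the symplectic case, alternating in the symmetric case, and skew-hermitian in the hermitian case. We choose $F$, $V_0$ and $E$ in turn.

\emph{Choice of $F$.} Suppose that $\beta$ vanishes on all totally isotropic subspaces. For an isotropic vector $u \neq 0$, the space $u^\perp$ is spanned by isotropic vectors, so $zu \in (u^\perp)^\perp = Ku$. Orthogonal isotropic vectors then have the same eigenvalue, as their sum is also isotropic. Any two isotropic vectors are orthogonal to a common nonzero one, and isotropic vectors span $V$. So $z$ is scalar, a contradiction.

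Hence there is a totally isotropic subspace $P$ on which $\beta$ is nondegenerate. We can take it to be a plane when $\beta$ is alternating, and a line otherwise. Extend $P$ to a maximal totally isotropic subspace $F$. Choose a basis $f_1, \dots, f_m$ of $F$ whose first one or two vectors span $P$, and whose remaining vectors are $\beta$-orthogonal to $P$.

\emph{Choice of $V_0$.} Start with any complement $V_0$ to $F$ in $F^\perp$. For a linear map $x \colon V_0 \to P$, the space $\{ v + xv \mid v \in V_0 \}$ is another complement. As $\beta$ is nondegenerate on $P$, one such replacement achieves $\beta(V_0, P) = 0$. A second one then adds $\beta(xv, xv')$ to $\beta(v,v')$.

We claim that this can make $\beta$ vanish on $V_0$. If $V_0$ is a hermitian line spanned by $v$, then $-\beta(v,v)/\beta(f_1,f_1)$ lies in $\F_q$, so it is a norm from $K$. If $V_0$ is a plane with a symmetric form, then $\beta$ is alternating and we only have to prescribe $\det x$. In the other cases $\beta$ already vanishes on $V_0$. This proves the claim, and the middle diagonal block of $z$ is now zero.

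\emph{Choice of $E$.} Take a totally isotropic complement $E$ to $F$ in $V_0^\perp$, with a basis satisfying $\langle e_i, f_j \rangle = \delta_{ij}$. The first diagonal block $z_E$ of $z$ has $(j,i)$ entry $\beta(e_i, f_j)$, and the last one is $-z_E^*$. Since $z$ is traceless, $\tr z_E \in \F_q$. If $P$ is a line, replace
\[
  e_1 \mapsto e_1 + \theta f_1, \quad \text{where } \bar\theta = -\epsilon\theta.
\]
If $P$ is a plane, replace
\[
  e_1 \mapsto e_1 + \theta f_2, \quad e_2 \mapsto e_2 - \theta f_1, \quad \text{where } \theta \in \F_q.
\]
The new span is again totally isotropic. The trace of $z_E$ changes by $\theta\beta(f_1,f_1)$ or by $2\theta\beta(f_2,f_1)$, and this runs over all of $\F_q$. So we can arrange $\tr z_E = 0$.

If $z_E$ is now scalar, make the further replacement
\[
  e_1 \mapsto e_1 - \epsilon f_3, \quad e_3 \mapsto e_3 + f_1.
\]
This preserves total isotropy, and it preserves the trace because $\beta(f_1,f_3) = 0$. It adds to $z_E$ a matrix whose second column is zero and whose third column $(\beta(f_1,f_j))_j$ is not. The new $z_E$ is therefore nonscalar.
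\end{proof}

\begin{proof}[Proof of the main theorem]
Both $w_1(\g)$ and $w_2(\g)$ contain $0$, and a polynomial of degree $1$ is surjective. We may therefore assume that both degrees are at least $2$, and it suffices to treat nonzero elements of $\g$.

In case (a), $\g$ is the quotient by scalar matrices of $\slfrak_n(\F_q)$, or of some $\g(V)$ with $\dim V = n$, where $n \geq 120d^2$. Lift a nonzero element of $\g$ to a nonscalar matrix $z$. For $\slfrak_n(\F_q)$, apply \Cref{cor:sl}. For $\g(V)$, take the decomposition from \Cref{lem:levi}. Here $\dim E \geq 60d^2 - 1 > 56d^2$, so \Cref{cor:sl} gives $z_E = A + B$ with separated values $A$ of $w_1$ and $B$ of $w_2$ on $\slfrak(E)$. Then
\[
  z = (\hat A + u^+) + (\hat B + u^-).
\]
By \Cref{lem:orbit}, the two summands are conjugate to $\hat A$ and $\hat B$ by isometries, so they are values of $w_1$ and $w_2$ on $\g(V)$.

In case (b), we may assume by (a) that the rank is below $120d^2$. Then $q$ tends to infinity with $|\g|$, and \Cref{prop:bounded} applies.
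\end{proof}

\section{Engel polynomials}
\label{sec:engel}

For the Engel polynomials $[x, y, \stackrel{j}{\dots}, y]$, surjectivity on Chevalley algebras modulo the centre was proved in \cite{BGKP} over sufficiently large fields. Separated matrices remove the condition on the field outside of small rank, and they cover the twisted forms as well. This time we obtain them from normal elements, as in \cite{CJZ}.

\begin{theorem}
\label{thm:engel}
Let $\g$ be a simple linear, unitary, symplectic or orthogonal Lie algebra over $\F_q$, with $q$ odd, whose natural module has dimension at least $20$. For every $z \in \g$ there is a $D \in \g$ such that $z \in (\ad D)^j(\g)$ for all $j \geq 1$. In particular, every Engel polynomial is surjective on $\g$.
\end{theorem}

The proof rests on the following lemma. Making trace conditions linear in an off-diagonal block is a device also used by Stasinski \cite{stasinski}.

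\begin{lemma}
\label{lem:engel}
Let $n \geq 9$ and let $z \in \slfrak_n(K)$ be nonscalar. There is a separated $a \in \slfrak_n(K)$ with distinct eigenvalues such that $z \in [\Mat_n(K), a]$.
\end{lemma}
\begin{proof}
By \Cref{lem:hessenberg}, we may assume that the lower left block $z_{21}$ of $z$ has rank one, where the diagonal blocks have sizes $n_1 \in \{3,4\}$ and $n_2 \geq 5$.

Put $\kappa = [K : \F_q]$. Let $\omega$ be a normal element over $\F_q$ in the extension of $K$ of degree $n_i$, and let $\alpha = \Fr^\kappa(\omega) - \omega$. The Galois conjugates of $\omega$ are linearly independent. As $q$ is odd and $n_i \geq 3$, it follows that the $2\kappa n_i$ elements $\pm\Fr^j(\alpha)$ are distinct. Hence $\alpha$ has degree $n_i$ over $K$, and the companion matrix $a_i$ of its minimal polynomial over $K$ is traceless and separated. Since $n_1 \neq n_2$, the sum $a_1 \oplus a_2$ is separated too, and its eigenvalues are distinct. Its centralizer is the product of fields $\mathcal{A} = K[a_1] \times K[a_2]$.

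For $\gamma = \left(\begin{smallmatrix} I & X \\ \cdot & I \end{smallmatrix}\right)$ and $y = (y_1, y_2) \in \mathcal{A}$, we have
\[
  \tr(z \gamma y \gamma^{-1}) = \tr(zy) + \tr\big( (y_2 z_{21} - z_{21} y_1) X \big).
\]
Suppose that $y_2 z_{21} = z_{21} y_1$. Then $y_2$ preserves the image of $z_{21}$, which is a line, so $y_2$ is a scalar $c$. It follows that $y_1 - c$ is singular, so $y_1 = c$ as well. Thus, as $X$ varies, the last term above runs over all functionals on $\mathcal{A}$ that vanish on scalars. Since $\tr z = 0$, some $X$ cancels $\tr(zy)$ for every $y$.

For this $X$, the matrix $z$ is orthogonal under the trace form to the centralizer of $a = \gamma(a_1 \oplus a_2)\gamma^{-1}$. The orthogonal complement of that centralizer is $[\Mat_n(K), a]$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:engel}]
We may assume that $z \neq 0$ and lift it to a nonscalar matrix. In the linear case, take $D = a$ from \Cref{lem:engel}. Since $a$ is semisimple, $\ad a$ is bijective on its image $\mathfrak{m}$, which lies in $\slfrak_n(K)$ and contains $z$.

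In the other cases, apply \Cref{lem:engel} to the matrix $z_E$ from \Cref{lem:levi}, noting that $\dim E \geq 9$, and take $D = \hat a$. As $a$ is separated, $\ad D$ is also bijective on $\ufrak^+$ and $\ufrak^-$. It is therefore bijective on the subspace $\hat{\mathfrak{m}} \oplus \ufrak^+ \oplus \ufrak^-$, which contains $z$.
\end{proof}

\section{Exceptional cases}
\label{sec:exceptions}

\subsection{One summand}

Two summands are needed in part (b) of the main theorem. The following example is known, see \cite{BGKP}. Let
\[
  w(x,y) = [[z,x],[z,y]], \quad \text{where } z = [x,y].
\]
For $x, y \in \slfrak_2(\F_q)$, we have $\tr(zx) = \tr(zy) = 0$, so $z$ anticommutes with $x$ and $y$. This gives
\[
  w(x,y) = 4[zx, zy] = -4z^3 = 4\det(z)\, z.
\]
Thus $w$ is not an identity of $\slfrak_2$, but for every odd $q$ it misses all nonzero nilpotent matrices.

\subsection{Identities}

The Lie polynomial
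\[
  \sum_{\pi \in S_{r+1}} \sgn(\pi) \, [y, x_{\pi(1)}, \dots, x_{\pi(r+1)}]
\]
is nonzero, and it vanishes on every Lie algebra of dimension at most $r$. So the bound on the rank in part (a) has to grow with $d$. An identity of $\slfrak_2$ vanishes on all the algebras $\slfrak_2(\F_q)$, so the hypothesis in part (b) is necessary.

Our argument does not cover characteristic $2$ or the simple Lie algebras of Cartan type. We also do not know whether one summand suffices for every nonzero Lie polynomial once the rank is large, as it does for Engel polynomials.

\end{document}
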